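\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\qbinom}[2]{\genfrac[]{0pt}{}{#1}{#2}_q}
\newcommand{\bz}{\mathbf Z}
\newcommand{\be}{\mathbf e}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\sD}{\mathsf D}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\allowdisplaybreaks

\title{Demazure Flags and Two Infinite Families\\ of Mock Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Demazure module of level $\ell$ for the current algebra of $\mathfrak{sl}_2$ has a flag by Demazure modules of any level $m\ge\ell$. For $(\ell,m)=(1,3)$ the generating series of the graded multiplicities are known to specialize to Ramanujan's fifth order mock theta functions. We prove that they specialize to mock theta functions for $\ell=1,2$ and every $m\ge\ell+2$. We compute the shadows, and show that for each pair of levels the completions lie in a finite-dimensional representation of the full modular group. For local Weyl modules, the $S$-matrix is the product of the $S$-matrices of $\widehat{\mathfrak{sl}}_2$ at level $m-1$ and of the $(2,2m-1)$ Virasoro minimal model. As an application, we obtain an infinite family of positive multiple sums of Andrews--Gordon shape which are mock theta functions.
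\end{abstract}

\section{Introduction}

The $\mathfrak{sl}_2$-stable Demazure modules $D(\ell,s)$ are finite-dimensional graded modules for the current algebra $\mathfrak{sl}_2[t]$, indexed by a level $\ell\ge1$ and a weight $s\ge0$. At level one they are the local Weyl modules. Naoi \cite{Naoi}, using a theorem of Joseph, showed that these modules are filtered by Demazure modules of any higher level $m$. Chari, Schneider, Shereen and Wand \cite{CSSW} gave a direct proof and began the study of the graded multiplicities. They found a closed formula for $(\ell,m)=(1,2)$ and partial theta series for $(2,3)$, and they pointed out that their recursions quickly become unmanageable as the levels grow.

Biswal, Chari, Schneider and Viswanath \cite{BCSV} then treated the pair $(1,3)$. They discovered that the generating series $A_n^{1\to3}(x,q)$ specialize, at integer powers $x$ of $q$, to expressions in the fifth order mock theta functions $\phi_0,\phi_1,\psi_0,\psi_1$ of Ramanujan. This was unexpected, and it raised the question of whether it is an accident of level three. Later work has produced further hypergeometric series at small levels \cite{BCK}, combinatorial formulae at all levels \cite{BK,BOZ} and a reciprocity law \cite{Kato}; see the survey \cite{BCKV}. To our knowledge, mock modularity has not been established for any other pair of levels.

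We show in Theorem~\ref{main} that it is not an accident. If $\ell$ is one or two and $m\ge\ell+2$, then $A_n^{\ell\to m}(1,q)$ is, for $n<m$ and up to a power of $q$, a mock theta function with an explicit unary theta series as its shadow. Every other series $A_n^{\ell\to m}(q^j,q)$, with $n\ge 0$ and $j\in\bz$, is an elementary combination of $1$ and finitely many mock theta functions. The two families are governed by the integers $2m-1$ and $3m-5$, and the five in ``fifth order'' is the value of $2m-1$ at $m=3$. We make no claim for $\ell\ge3$ or for Lie algebras of higher rank.

The proof does not solve the recursions level by level. We first sum over $s$ the Jordan--H\"older multiplicities of $D(\ell,s)$ and obtain a partial theta series divided by $(q;q)_\infty$. Passing to level $m$ turns this into an indefinite theta series of signature $(1,1)$ divided by $\eta$. Such a quotient is normally only a \emph{mixed} mock modular form, as happens for most series produced by the Bailey chain \cite{LO}. Here two cancellations occur. One wall of the cone contributes nothing, because of the affine Weyl group symmetry. The other contributes a multiple of $\eta$, because the character $\left(\frac{12}{\cdot}\right)$ is the product of the odd characters modulo $4$ and $3$. These two factors correspond to $\ell=1$ and $\ell=2$.

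Section~\ref{sec2} recalls the flags and describes their multiplicities by linear functionals on characters. In Section~\ref{sec3} we state the main theorem and evaluate the partial theta series. Section~\ref{sec4} applies the theory of Zwegers \cite{Zw} and completes the proof.

\section{Demazure modules of level $\ell$ and their characters}\label{sec2}

{\bf 2.1.}~We write $\be(r)=e^{2\pi ir}$ and $q^r=\be(r\tau)$, where $v=\operatorname{Im}\tau>0$. Set
\[
(a)_k=\prod_{i=0}^{k-1}(1-aq^i),\qquad (a,b,\dots)_\infty=(a)_\infty(b)_\infty\cdots,\qquad \eta=q^{1/24}(q)_\infty,
\]
and let $\qbinom{n}{k}$ be the $q$-binomial coefficient. We put $\sgn0=0$. Let $\Lambda$ be the ring of finite $\mathbf Q$-linear combinations of rational powers of $q$.

Graded characters of $\mathfrak{sl}_2[t]$-modules lie in $\mathcal F=\Lambda[z+z^{-1}]$, where $z$ records the weight and $q$ the grade. For all $r\in\bz$ set
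\[
\chi_r=\frac{z^{r+1}-z^{-r-1}}{z-z^{-1}}.
\]
For $r\ge0$ this is the character of the simple module $V(r)$.

\medskip
{\bf 2.2.}~For a partition $\xi$, let $V(\xi)$ be the fusion product of the modules $V(\xi_i)$, with its cyclic vector in grade zero \cite{FL,CV}. If $s=\ell s_1+s_0$ with $0\le s_0<\ell$, then $D(\ell,s)\cong V(\ell^{s_1}s_0)$. We write $\sD^\ell_s$ for its graded character. For fixed $\ell$ these characters form a $\Lambda$-basis of $\mathcal F$.

By \cite[Theorem~3.3]{CSSW}, the module $D(\ell,s)$ has a flag by grade shifts of the modules $D(m,n)$ whenever $m\ge\ell$. The graded multiplicity $[D(\ell,s):D(m,n)]_q$ is the coefficient of $\sD^m_n$ in $\sD^\ell_s$. As in \cite{BCSV}, we set
\[
A_n^{\ell\to m}(x,q)=\sum_{k\ge0}[D(\ell,n+2k):D(m,n)]_q\,x^k .
\]
We also need the corresponding series for simple modules,
\[
T_R(y)=\sum_{k\ge0}[D(\ell,R-1+2k):V(R-1)]_q\,y^k,\qquad R\ge1 .
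\]
Let $x^-$ be the lowering operator of $\mathfrak{sl}_2$. The $k$-th multiplicity space here is spanned by the monomials of length $k$ in the elements $x^-\otimes t^i$, $i\ge1$, applied to the generator. So the coefficient of $y^k$ is bounded, coefficientwise, by $q^k/(q)_k$. Hence $T_R(y)$ converges absolutely for $|y|<|q|^{-1}$ and is bounded uniformly in $R$.

\medskip
{\bf 2.3.}~For $i\in\bz$ and $f=\sum_wf_wz^w\in\mathcal F$ define
\begin{equation}\label{defM}
\cM_if=\frac{z^{i+1}f(q^{-1/2}z)-z^{-i-1}f(q^{1/2}z)}{z-z^{-1}}=\sum_wf_wq^{-w/2}\chi_{i+w}.
\end{equation}
Let $\xi'$ be obtained from $\xi$ by removing its largest part $\xi_1$. Then, by \cite[Section~2.1]{FL} (see also \cite{DK}),
\begin{equation}\label{demchar}
\ch V(\xi)=q^{|\xi'|/2}\cM_{\xi_1}\ch V(\xi'),\qquad\text{and in particular}\qquad \sD^\ell_{s+\ell}=q^{s/2}\cM_\ell\sD^\ell_s .
\end{equation}
The second identity is the Demazure character formula. We regard $\chi_1$ also as a multiplication operator. Direct substitution in \eqref{defM} gives the relations of Di~Francesco and Kedem \cite{DK},
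\begin{gather}
\chi_1\cM_i=\cM_{i+1}+\cM_{i-1},\qquad \cM_i\chi_1=q^{-1/2}\cM_{i+1}+q^{1/2}\cM_{i-1},\label{rel1}\\
\cM_{i+1}\cM_i=q^{1/2}\cM_i\cM_{i+1}.\label{rel2}
\end{gather}

\medskip
{\bf 2.4.}~The idea of deriving recursions from the tensor product with $V(1)$ is taken from \cite{BCSV}. We include a proof of the rule that we need.

\begin{Lemma}\label{pieri}
Let $m\ge1$ and $n=ms+r$ with $0\le r<m$. Then
\[
\chi_1\sD^m_n=\sD^m_{n+1}+(1-\delta_{r,0})\sD^m_{n-1}+q^{rs}(1-q^s)\sD^m_{n-2r-1}.
\]
\end{Lemma}

\begin{proof}
The case $s=0$ is clear, so let $s\ge1$ and write $\cM=\cM_m$. By \eqref{rel1} we have $\chi_1\cM=q^{1/2}\cM\chi_1+(1-q)\cM_{m-1}$. Induction and \eqref{rel2} then give
\[
\chi_1\cM^s=q^{s/2}\cM^s\chi_1+q^{(1-s)/2}(1-q^s)\cM^{s-1}\cM_{m-1}.
\]
Since $\chi_r=z\chi_{r-1}+z^{-r}$, formula \eqref{defM} shows that $\cM_{m-1}(\chi_r)=q^{-1/2}\cM(\chi_{r-1})+q^{r/2}\chi_{m-1-r}$. Hence
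\[
\chi_1\cM^s(\chi_r)=q^{s/2}\cM^s(\chi_{r+1})+q^{-s/2}\cM^s(\chi_{r-1})+q^{(r+1-s)/2}(1-q^s)\cM^{s-1}(\chi_{m-1-r}).
\]
By \eqref{demchar} we have $\sD^m_{ms+r}=q^{sr/2+ms(s-1)/4}\cM^s(\chi_r)$ for $0\le r\le m$. Substituting this proves the lemma.
\end{proof}

{\bf 2.5.}~Fix $m$ and put $M=m+1$. Let $\varphi_n\colon\mathcal F\to\Lambda$ be the coefficient of $\sD^m_n$. For $a\in\bz$, let $\sigma_a$ be the indicator function of $a+2M\bz$ minus that of $-a+2M\bz$. It is an odd function, so we can define a functional $\Phi_a$ on $\mathcal F$ by
\[
\Phi_a(\chi_{R-1})=\sigma_a(R)\,q^{R^2/4M},\qquad R\in\bz .
\]
Let $\cU$ be the $\Lambda$-span of the functionals $\Phi_a\circ\chi_1^k$ with $0<a<M$ and $k\ge0$. Part (i) below is known: it identifies certain flag multiplicities with level-restricted Kostka polynomials \cite{SS,FJKLM,Kato}.

\begin{Lemma}\label{funct}\quad
\begin{enumerate}\itemsep=0pt
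\item[$(i)$] For $0<a<M$ we have $\varphi_{a-1}=q^{-a^2/4M}\Phi_a$.
\item[$(ii)$] For all $n\ge0$ we have $(q)_{\lfloor n/m\rfloor}\,\varphi_n\in\cU$.
\item[$(iii)$] For all $i\in\bz$ we have $\cU\circ\cM_i\subset\cU$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f=\sum f_wz^w\in\mathcal F$, so that $f_w=f_{-w}$ and $f=\sum f_w\chi_w$. By \eqref{defM},
\begin{align*}
\Phi_a(\cM_mf)&=q^{M/4}\sum_wf_w\,\sigma_a(M+w)\,q^{w^2/4M}=0,\\
\Phi_a(\cM_{m-1}f)&=q^{(M-2)/4}\sum_wf_w\,\sigma_a(M+w-1)\,q^{(w-1)^2/4M}=q^{(M-2)/4}\Phi_{M-a}(f).
\end{align*}
In both lines we replaced $w$ by $-w$ in the last step. The first line and \eqref{demchar} show that $\Phi_a$ kills $\sD^m_n$ for $n\ge m$. For $n<m$ we have $\sD_n^m=\chi_n$, and (i) follows.

The two lines show that $\Phi_a\circ\cM_i\in\cU$ for $i=m-1,m$. The second relation in \eqref{rel1} extends this to all $i$. The first relation in \eqref{rel1} writes $\chi_1^k\cM_i$ as a sum of operators $\cM_{i'}$, and (iii) follows.

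Finally, let $n=ms+r$ with $0\le r<m$, and put $r'=m-1-r$ and $\varphi_{-1}=0$. Lemma~\ref{pieri} gives
\[
\varphi_n\circ\chi_1=\varphi_{n-1}+(1-\delta_{r',0})\varphi_{n+1}+q^{r'(s+1)}(1-q^{s+1})\varphi_{m(s+1)+r'} .
\]
Part (ii) follows from (i) by induction on $s$.
\end{proof}

\section{The series $A_n^{\ell\to m}$ and mock theta functions}\label{sec3}

From now on $\ell\in\{1,2\}$ and $m>\ell$.

\medskip
{\bf 3.1.}~Set
\[
p=\ell+1,\qquad M=m+1,\qquad P=pM-p^2+1,\qquad K=4(p^2-1)MP .
\]
Thus $P=2m-1$ if $\ell=1$, and $P=3m-5$ if $\ell=2$. Let $\epsilon_3$ and $\epsilon_4$ be the odd Dirichlet characters modulo $3$ and $4$. Put $\epsilon=\epsilon_4$ if $\ell=1$ and $\epsilon=\epsilon_3$ if $\ell=2$.

A pair of integers $(a,u)$ is \emph{admissible} if $\ell=1$, or if $\ell=2$ and $a\equiv u\pmod2$. For an admissible pair $(R,u)$ let
\[
\gamma(R,u)=\begin{cases}(-1)^R\epsilon_3(u-R),&\ell=1,\\ -\epsilon_4\big((3R+u)/2\big),&\ell=2.\end{cases}
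\]
Given $u$, we attach to each $(R,I)\in\bz^2$ the numbers
\begin{equation}\label{coords}
Y=R+MI,\qquad V=PI-u,\qquad U=PY-MV=PR+Mu,\qquad Q=\frac{Y^2}{4M}-\frac{V^2}{4pP}.
\end{equation}
For an admissible pair $(a,u)$ define
\begin{align}
f_{a,u}(\tau)&=\frac1{2\eta}\sum_{R,I\in\bz}(\sgn U+\sgn V)\,\sigma_a(R)\,\epsilon(u-I)\,q^{Q},\label{deff}\\
g_{a,u}(\tau)&=\sum_{R\in\bz}\sigma_a(R)\,\gamma(R,u)\,U\,q^{U^2/K}.\label{defg}
\end{align}
The first series converges absolutely, because
\[
4P^2Q=\frac{U^2}{M}+2UV+\frac{(p^2-1)V^2}{p}
\]
and only terms with $UV\ge0$ occur.

\medskip
{\bf 3.2.}~We use the definition of Zagier \cite{Za}. Let $E(x)=2\int_0^xe^{-\pi w^2}dw$, and let $c$ be a periodic function on $\bz$. A holomorphic $q$-series $f$ is a \emph{mock theta function with shadow} $\sum_Uc(U)Uq^{U^2/K}$ if its completion
\[
\hat f=f+\frac12\sum_{U\in\bz}c(U)\Big(E\big(2U\sqrt{v/K}\big)-\sgn U\Big)q^{-U^2/K}
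\]
transforms with weight $1/2$ under a congruence subgroup and has at most exponential growth at the cusps. If the shadow is zero, then $f$ is a weakly holomorphic modular form. Our main result is the following.

\begin{Theorem}\label{main}\quad
\begin{enumerate}\itemsep=2pt
\item[$(i)$] Each $f_{a,u}$ is a mock theta function with shadow $g_{a,u}$. The completions $\hat f_{a,u}$ span a finite-dimensional space which is stable under $F(\tau)\mapsto F(\tau+1)$ and $F(\tau)\mapsto(-i\tau)^{-1/2}F(-1/\tau)$. If $\ell=1$, it is spanned by the $\hat f_{a,u}$ with $1\le a\le m$ and $u\in\{1,3,\dots,2m-3\}$, and on this index set
\begin{equation}\label{Smatrix}
\hat f_{a,u}(-1/\tau)=\sqrt{-i\tau}\,\sqrt{\frac{8}{MP}}\,\sum_{a',u'}\epsilon_4(uu')\sin\frac{\pi aa'}{M}\cos\frac{\pi uu'}{2P}\;\hat f_{a',u'}(\tau).
\end{equation}
\item[$(ii)$] Let $m\ge\ell+2$ and $0\le n<m$. Put $u=2$ if $\ell=2$ and $n$ is odd, and $u=1$ otherwise. Then
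\[
q^{\frac{(n+1)^2}{4M}-\frac{u^2}{4pP}-\frac1{24}}\,A_n^{\ell\to m}(1,q)=\epsilon(u)\,f_{n+1,u}(\tau).
\]
The shadow of this mock theta function is zero if and only if $\ell=2$, $m$ is odd and $n\equiv1\pmod4$.
\item[$(iii)$] For all $n\ge0$ and $j\in\bz$, the series $(q)_{\lfloor n/m\rfloor}A_n^{\ell\to m}(q^j,q)$ converges. It is a $\Lambda$-linear combination of $1$ and the functions $f_{a,u}$ with $0<a<M$ and $0\le u<P$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The matrix in \eqref{Smatrix} is the tensor product of the matrices $\sqrt{2/M}\,\sin(\pi aa'/M)$ and $(2/\sqrt P)\,\epsilon_4(uu')\cos(\pi uu'/2P)$. The first is the $S$-matrix of $\widehat{\mathfrak{sl}}_2$ at level $m-1$. The second is, up to the signs of the basis vectors, that of the $(2,2m-1)$ Virasoro minimal model. For $m=3$ there are six components. In this case part (ii) gives the exponents $-1/240$ and $11/60$ for $n=0,1$, which are those of $\phi_0(q^{1/2})$ and $\psi_1(q)$, in agreement with \cite{BCSV}.
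\end{Remark}

{\bf 3.3.}~By Lemma~\ref{funct}(i), the multiplicity $[D(1,s):D(m,0)]_q$ is the alternating sum for the vacuum Kostka polynomial of level $m-1$. That polynomial has the fermionic expression \cite{SS,FJKLM}
\[
\sum q^{N_1^2+\dots+N_{m-1}^2}\prod_{i=1}^{m-2}\qbinom{N_i-N_{i+1}+2(N_{i+1}+\dots+N_{m-1})}{N_i-N_{i+1}},
\]
summed over $N_1\ge\dots\ge N_{m-1}\ge0$ with $2\sum N_i=s$. Summing over $s$ and applying Theorem~\ref{main}(ii), we get the following.

\begin{Proposition}\label{multisum}
For every $m\ge3$, the series
\[
q^{-\frac{(m-2)^2}{12(m+1)(2m-1)}}\sum_{N_1\ge\dots\ge N_{m-1}\ge0}q^{N_1^2+\dots+N_{m-1}^2}\prod_{i=1}^{m-2}\qbinom{N_i-N_{i+1}+2(N_{i+1}+\dots+N_{m-1})}{N_i-N_{i+1}}
\]
is a mock theta function with non-zero shadow.
\end{Proposition}

For $m=4$ this series is $q^{-1/105}(1+q+q^2+q^3+q^4+q^5+2q^6+2q^7+\cdots)$. Similar products of binomials occur in the work of Hikami and Lovejoy on torus knots \cite{HL}.

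\medskip
{\bf 3.4.}~The proof of Theorem~\ref{main} rests on an evaluation of $T_R$, in which the level $m$ plays no part. For $u\in\bz$ and $R\ge0$ set
\[
\theta_u(R)=\frac1{(q)_\infty}\bigg(\epsilon(u)+\sum_{I\ge1}\Big(\epsilon(u-I)q^{uI/2p}+\epsilon(u+I)q^{-uI/2p}\Big)q^{(p^2-1)I^2/4p+IR/2}\bigg).
\]

\begin{Proposition}\label{partial}
Let $R\ge1$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] If $\ell=1$, then $T_R(1)=\theta_1(R)$ and $q^{R/2}T_R(q)=-q^{1/8}\theta_2(R)$.
\item[$(ii)$] If $\ell=2$ and $R$ is odd, then $T_R(1)=\theta_1(R)$ and $q^{R/2}T_R(q)=q^{-1/6}\theta_3(R)$.
\item[$(iii)$] If $\ell=2$ and $R$ is even, then $T_R(1)=-\theta_2(R)$.
\end{enumerate}
\end{Proposition}

Part (i) belongs to a family of partial theta identities that goes back to Ramanujan's lost notebook. Such identities are treated by conjugate Bailey pairs in \cite{AW,Lo}. We give direct proofs of all three parts.

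\medskip
{\bf 3.5.}~Let $\ell=1$. We have $[D(1,s):V(s-2k)]_q=\qbinom sk-\qbinom s{k-1}$; see \cite[Section~3.3]{CSSW}. Write $\qbinom{r+2k}{k}=(q^{r+k+1})_k/(q)_k$, expand the numerator by the $q$-binomial theorem, and sum over $k$ by Euler's formula $\sum_kw^k/(q)_k=1/(w)_\infty$. This gives
\[
\sum_{k\ge0}\qbinom{r+2k}{k}y^k=\sum_{i\ge0}\frac{(-y)^iq^{ri+i(3i+1)/2}}{(q)_i\,(yq^i)_\infty},\qquad |y|<1 .
\]
Subtracting $y$ times the case $r=R+1$ from the case $r=R-1$, we find
\[
T_R(y)=\sum_{i\ge0}\frac{(-y)^iq^{Ri+i(3i-1)/2}(1-yq^{2i})}{(q)_i\,(yq^i)_\infty}.
\]
Both sides are holomorphic for $|y|<|q|^{-1}$. Therefore
\begin{align*}
(q)_\infty T_R(1)&=1+\sum_{i\ge1}(-1)^i(1+q^i)\,q^{Ri+i(3i-1)/2},\\
(q)_\infty T_R(q)&=\sum_{i\ge0}(-1)^i(1-q^{2i+1})\,q^{Ri+i(3i+1)/2}.
\end{align*}
Put $I=2i$ in the first sum and $I=2i+1$ in the second. This proves Proposition~\ref{partial}(i).

\medskip
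{\bf 3.6.}~Let $\ell=2$, and set $G_\delta(w)=\sum_{N\ge0}w^N\sD^2_{2N+\delta}/(q)_N$ for $\delta=0,1$. By Lemma~\ref{pieri},
\[
\chi_1G_0(w)=(1+w)G_1(w),\qquad w\chi_1G_1(w)=(1+w)G_0(w)-(1-qw^2)G_0(qw).
\]
Eliminating $G_1$ gives $(1-wz^2)(1-wz^{-2})G_0(w)=(1+w)(1-qw^2)G_0(qw)$. Hence
\[
G_0(w)=\frac{(w^2)_\infty}{(w,\,wz^2,\,wz^{-2})_\infty},\qquad G_1(w)=\frac{\chi_1G_0(w)}{1+w}.
\]
For $d\ge0$, the coefficient of $z^{2d}$ in $1/(wz^2,wz^{-2})_\infty$ is
\[
\sum_{c\ge0}\frac{w^{2c+d}}{(q)_c(q)_{c+d}}=\frac{w^d}{(q)_\infty}\sum_{j\ge0}\frac{(-1)^jq^{j(j+1)/2+jd}}{(q)_j\,(w^2q^j)_\infty}.
\]
To see this, expand $1/(q)_{c+d}=(q^{c+d+1})_\infty/(q)_\infty$ and then sum over $c$. The coefficient of $\chi_{2d}$ is that of $z^{2d}$ minus that of $z^{2d+2}$. So the coefficient of $\chi_{2d}$ in $G_0(w)$ is
\[
\frac{w^d}{(q)_\infty(w)_\infty}\sum_{j\ge0}\frac{(-1)^jq^{j(j+1)/2+jd}\,(w^2)_j\,(1-wq^j)}{(q)_j}.
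\]
The coefficient of $\chi_{2d+1}$ in $G_1(w)$ is the same sum with the extra factor $(1+wq^j)/(1+w)$.

Since $(q)_N=(q)_\infty\sum_iq^{i(N+1)}/(q)_i$, we have
\[
\sum_{N\ge0}y^N\sD^2_{2N+\delta}=(q)_\infty\sum_{i\ge0}\frac{q^i}{(q)_i}\,G_\delta(yq^i).
\]
Collecting the terms with $i+j=J$, we obtain
\begin{align}
T_{2d+1}(y)&=\sum_{J\ge0}q^{J(d+1)}(1-yq^J)\sum_{i+j=J}(-1)^jq^{\binom j2}\,C_{ij}(y),\label{Todd}\\
T_{2d+2}(y)&=\sum_{J\ge0}q^{J(d+1)}(1-y^2q^{2J})\sum_{i+j=J}(-1)^jq^{\binom j2}\,\frac{C_{ij}(y)}{1+yq^i},\label{Teven}
\end{align}
where
\[
C_{ij}(y)=\frac{(y^2q^{2i})_j}{(q)_i(q)_j\,(yq^i)_\infty}.
\]
The singularities of the terms at $y=\pm1$ are removable, and both identities hold for $|y|<|q|^{-1}$.

\medskip
{\bf 3.7.}~To specialize these formulae we use the polynomials $S_n(w)=\sum_j(-w)^jq^{\binom j2}\qbinom{n-j}{j}$. Their values $S_n=S_n(1)$ are known \cite{EZ}:
\begin{equation}\label{EZ}
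S_{2J}=\epsilon_3(1-J)\,q^{J(2J-1)/3},\qquad S_{2J+1}=\epsilon_3(1+J)\,q^{J(2J+1)/3}.
\end{equation}
Indeed, the two $q$-Pascal rules give
\[
S_n(w)=S_{n-1}(qw)-wS_{n-2}(qw)=S_{n-1}(w)-wq^{n-2}S_{n-2}(w/q).
\]
It follows that $S_n+q^{n-2}S_{n-3}$ is independent of $n\ge3$, and it vanishes for $n=3$. Together with $S_0=S_1=1$ and $S_2=0$, this gives \eqref{EZ}.

For $i+j=J$ we have
\[
(q)_\infty C_{ij}(q)=\qbinom{2J+1-j}{j},\qquad (q)_\infty C_{ij}(1)=\frac{1+q^{J-j}}{1-q^{2J-j}}\qbinom{2J-j}{j},
\]
the second for $J\ge1$. We substitute these in \eqref{Todd} and \eqref{Teven}. At $y=1$ we also use
\begin{align*}
(1-q^J)(1+q^{J-j})&=(1-q^{2J-j})+q^{J-j}(1-q^j),\\
1-q^{2J}&=(1-q^{2J-j})+q^{2J-j}(1-q^j),
\end{align*}
together with $\frac{1-q^j}{1-q^{2J-j}}\qbinom{2J-j}{j}=\qbinom{2J-j-1}{j-1}$. The result is
\begin{align*}
(q)_\infty T_{2d+1}(q)&=\sum_{J\ge0}q^{J(d+1)}(1-q^{J+1})\,S_{2J+1},\\
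(q)_\infty T_{2d+1}(1)&=1+\sum_{J\ge1}q^{J(d+1)}\big(S_{2J}-q^{J-1}S_{2J-2}\big),\\
(q)_\infty T_{2d+2}(1)&=1+\sum_{J\ge1}q^{J(d+1)}\big(S_{2J}-q^{2J-1}S_{2J-2}\big).
\end{align*}
Now insert \eqref{EZ}, with $I=J+1$ in the first line and $I=J$ in the other two. This proves parts (ii) and (iii) of Proposition~\ref{partial}.

\section{The functions $\hat f_{a,u}$}\label{sec4}

In this section we prove Theorem~\ref{main}. The pair $(a,u)$ is always admissible, and we use the notation \eqref{coords}.

\medskip
{\bf 4.1.}~The form $Q$ has a second diagonalization. Put
\[
X=\frac{pY-V}{\ell}=\frac{pR+(p^2-1)I+u}{\ell}.
\]
Using $pM-P=p^2-1$ and $4p(p^2-1)=24\ell^2$, one checks that
\begin{equation}\label{Qforms}
Q=\frac{X^2}{24}-\frac{U^2}{K}=\frac{R^2}{4M}+\frac{RI}2+\frac{(p^2-1)I^2}{4p}+\frac{uI}{2p}-\frac{u^2}{4pP}.
\end{equation}
If $(R,u)$ is admissible, then $X\in\bz$ and
\begin{equation}\label{epsX}
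\epsilon(X)=(-1)^R\epsilon(u-I)\quad(\ell=1),\qquad\qquad\epsilon(X)=-\epsilon(u-I)\quad(\ell=2).
\end{equation}
The next lemma contains the two cancellations mentioned in the introduction.

\begin{Lemma}\label{cancel}\quad
\begin{enumerate}\itemsep=0pt
\item[$(i)$] For fixed $I$, we have $\sum_{R}\sigma_a(R)\,q^{Y^2/4M}=0$.
\item[$(ii)$] For fixed $R$ with $(R,u)$ admissible, we have $\sum_I\epsilon(u-I)\,q^{X^2/24}=\gamma(R,u)\,\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The function $\sigma_a$ is odd and has period $2M$. So $\sigma_a(Y-MI)$ is an odd function of $Y$, which proves (i).

Euler's pentagonal number theorem states that $2\eta=\sum_{X\in\bz}\epsilon_3(X)\epsilon_4(X)q^{X^2/24}$. Since both characters are odd, it follows that for every $b\in\bz$,
\[
\sum_{X\equiv b\ (3)}\epsilon_4(X)\,q^{X^2/24}=\epsilon_3(b)\,\eta,\qquad \sum_{X\equiv b\ (4)}\epsilon_3(X)\,q^{X^2/24}=\epsilon_4(b)\,\eta .
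\]
As $I$ varies, $X$ runs through the class of $2R+u$ modulo $3$ if $\ell=1$, and through the class of $(3R+u)/2$ modulo $4$ if $\ell=2$. Now use \eqref{epsX}.
\end{proof}

{\bf 4.2.}~Regard $Q$ as a quadratic form of signature $(1,1)$ in $\nu=(Y,V)$, with bilinear form
\[
B(\nu,\nu')=\frac{YY'}{2M}-\frac{VV'}{2pP}.
\]
The lattice $L=2M\bz\times2pP\bz$ is even, and its dual is $\bz^2$. The vectors $c_1=(2MP,2pMP)$ and $c_2=(0,2pP)$ satisfy
\[
B(c_1,\nu)=U,\qquad B(c_2,\nu)=-V,\qquad Q(c_1)=-K/4,\qquad Q(c_2)=-pP,\qquad B(c_1,c_2)<0 .
\]
For a function $\psi$ on $\bz^2/L$, set
\[
\Theta[\psi](\tau)=\frac12\sum_{\nu\in\bz^2}\psi(\nu)\Big(E\big(2U\sqrt{v/K}\big)+E\big(V\sqrt{v/pP}\big)\Big)q^{Q(\nu)} .
\]
By \cite[Proposition~2.4 and Corollary~2.9]{Zw}, this series converges absolutely and satisfies
\begin{equation}\label{zwegers}
\Theta[\psi](\tau+1)=\Theta[\be(Q)\psi](\tau),\qquad \Theta[\psi](-1/\tau)=\tau\,\Theta[\psi^\vee](\tau),
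\end{equation}
where
\[
\psi^\vee(\nu')=\frac1{\sqrt{4pMP}}\sum_{\nu\in\bz^2/L}\psi(\nu)\,\be\big({-B(\nu,\nu')}\big).
\]
This is the Weil representation of $L$. In particular, $\Theta[\psi]$ has weight one on a congruence subgroup.

Let $\psi^0_{a,u}$ take the value $\epsilon(u-I)$ at the points $(R+MI,PI-u)$ with $R\equiv a\pmod{2M}$, and the value $0$ elsewhere. It is $L$-periodic. Put $\psi_{a,u}=\psi^0_{a,u}-\psi^0_{-a,u}$. We claim that
\begin{equation}\label{completion}
\Theta[\psi_{a,u}]=\eta\,\hat f_{a,u},
\end{equation}
where $\hat f_{a,u}$ is the completion of $f_{a,u}$ formed with the shadow \eqref{defg}.

To see this, write each of the two terms $E$ as $\sgn+(E-\sgn)$. Since $|E(x)-\sgn x|\le e^{-\pi x^2}$, the two diagonalizations of $Q$ show that each of the two error sums converges absolutely. The sign terms give $\eta f_{a,u}$. The error sum in $V$ vanishes, by Lemma~\ref{cancel}(i). By Lemma~\ref{cancel}(ii), the error sum in $U$ equals
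\[
\frac\eta2\sum_R\sigma_a(R)\,\gamma(R,u)\Big(E\big(2U\sqrt{v/K}\big)-\sgn U\Big)q^{-U^2/K}.
\]
This proves \eqref{completion}. Hence $\hat f_{a,u}$ has weight $1/2$ on a congruence subgroup.

\medskip
{\bf 4.3.}~We now prove part (i) of Theorem~\ref{main}. The substitution $I\mapsto I+1$ and the congruence $P\equiv1\pmod p$ give $\psi_{a,u+P}=\pm\psi_{M-a,u}$. The substitution $(R,I)\mapsto(-R,-I)$ shows that $f_{a,u}$ and $\hat f_{a,u}$ are odd in $u$. Thus
\begin{equation}\label{symm}
f_{a,u+P}=\pm f_{M-a,u},\qquad f_{a,-u}=f_{-a,u}=-f_{a,u},\qquad f_{a+2M,u}=f_{a,u},
\end{equation}
and the same holds for the completions. So their span is finite-dimensional. If $\ell=1$, then $P$ is odd, and \eqref{symm} reduces us to the index set in the theorem.

On the support of $\psi_{a,u}$, the class of $Q$ modulo $1$ is unchanged if we replace $R$ by $a$; this is clear from the last expression in \eqref{Qforms}. With $R=a$, the integer $X$ is either odd and fixed modulo $3$, or prime to $3$ and fixed modulo $4$. In both cases $X^2$ is fixed modulo $24$. Hence $\be(Q)\psi_{a,u}$ is a multiple of $\psi_{a,u}$, and the span is stable under $\tau\mapsto\tau+1$.

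For the inversion, let $\nu'=(Y',V')$ and $X'=(pY'-V')/\ell$. Modulo $L$, the function $\psi^0_{a,u}$ is supported on the points $(a+MI,PI-u)$ with $I\in\bz/2p\bz$. Substituting $I=u-k$, we get
\[
(\psi^0_{a,u})^\vee(\nu')=\frac{1}{\sqrt{4pMP}}\;\be\Big({-\frac{aY'}{2M}}-\frac{uV'}{2pP}-\frac{\ell uX'}{2p}\Big)\sum_{k\bmod 2p}\epsilon(k)\,\be\Big(\frac{\ell kX'}{2p}\Big).
\]
The Gauss sum is $2i\,\epsilon(X')$ for $\ell=1$. For $\ell=2$ it is $2i\sqrt3\,\epsilon(X')$ if $X'\in\bz$, and $0$ otherwise.

Choose a set of representatives $u'$ of $\bz/P\bz$ and write $\nu'=(R'+MI',PI'-u')$. Then $X'\in\bz$ exactly when $(R',u')$ is admissible. In that case, by \eqref{epsX}, $\epsilon(X')$ is $\epsilon(u'-I')$ times a sign which depends only on the parity of $R'$. The exponential in front depends on $R'$ only modulo $2M$, and it is multiplied by $(-1)^{a+pu}$ when $I'$ increases by one. For $\ell=2$ this sign is $1$. For $\ell=1$, only one parity of $I'$ has $\epsilon(u'-I')\ne0$. In both cases $(\psi^0_{a,u})^\vee$ is therefore a linear combination of the functions $\psi^0_{a',u'}$ with $(a',u')$ admissible.

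The transform commutes with $Y\mapsto-Y$, which sends $\psi^0_{a,u}$ to $\psi^0_{-a,u}$. So $\psi_{a,u}^\vee$ is the same combination of the $\psi_{a',u'}$. By \eqref{zwegers}, \eqref{completion} and $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$,
\begin{equation}\label{inversion}
\hat f_{a,u}(-1/\tau)=i\sqrt{-i\tau}\;\Theta[\psi^\vee_{a,u}](\tau)/\eta(\tau).
\end{equation}
Thus the span is stable under the inversion as well. Its members have at most exponential growth at $i\infty$, and hence at every cusp. So $f_{a,u}$ is a mock theta function with shadow $g_{a,u}$.

Finally, let $\ell=1$ and let $u$ be odd. Take the odd representatives $u'$ with $-P<u'\le P$. Evaluating the formula above at $I'=0$ gives
\[
\psi_{a,u}^\vee=\frac1{\sqrt{2MP}}\sum_{a'\bmod2M}\ \sum_{u'}\epsilon_4(uu')\,\be\Big({-\frac{aa'}{2M}}+\frac{uu'}{4P}\Big)\psi_{a',u'} .
\]
By \eqref{symm}, the function $\hat f_{a',u'}$ vanishes for $a'\in\{0,M\}$ and for $u'=P$. Pairing $a'$ with $-a'$ and $u'$ with $-u'$ in \eqref{inversion} gives \eqref{Smatrix}. This completes the proof of part (i).

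\medskip
{\bf 4.4.}~We next connect $f_{a,u}$ with the partial theta series of Section~3.4.

\begin{Lemma}\label{link}
We have
\[
q^{-\frac{u^2}{4pP}-\frac1{24}}\sum_{R\ge1}\sigma_a(R)\,q^{R^2/4M}\theta_u(R)=f_{a,u}+\frac12\sum_{R\in\bz}\sigma_a(R)\,\gamma(R,u)\,(\sgn R-\sgn U)\,q^{-U^2/K},
\]
and the last sum is finite.
\end{Lemma}

\begin{proof}
Apply $(R,I)\mapsto(-R,-I)$ to the terms of $\theta_u(R)$ which contain $\epsilon(u+I)$, and to half of the term $\epsilon(u)$. By \eqref{Qforms}, the left-hand side becomes
\[
\frac1{2\eta}\sum_{R,I\in\bz}(\sgn R+\sgn I)\,\sigma_a(R)\,\epsilon(u-I)\,q^Q .
\]
We have $\sgn I=\sgn V$ for all but finitely many $I$. By Lemma~\ref{cancel}(i), replacing $\sgn I$ by $\sgn V$ does not change the sum. We have $\sgn R=\sgn U$ for all but finitely many $R$. By Lemma~\ref{cancel}(ii), the exceptional $R$ give the stated correction.
\end{proof}

We now prove part (ii) of Theorem~\ref{main}. Put $a=n+1$. By Lemma~\ref{funct}(i) and Proposition~\ref{partial},
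\[
q^{a^2/4M}A_n^{\ell\to m}(1,q)=\sum_{R\ge1}\sigma_a(R)\,q^{R^2/4M}T_R(1)=\epsilon(u)\sum_{R\ge1}\sigma_a(R)\,q^{R^2/4M}\theta_u(R).
\]
The rearrangement is justified by the bound in Section~2.2. We have $P-M=\ell(m-\ell-1)>0$, and $\sigma_a(R)\ne0$ implies $|R|\ge u$. So $U=PR+Mu$ has the sign of $R$ whenever $\sigma_a(R)\neq0$. The correction in Lemma~\ref{link} is therefore zero, and the identity in part (ii) follows.

It remains to decide when $g_{a,u}=0$. Suppose that two distinct elements $R,R'$ of the support of $\sigma_a$ give the same exponent in \eqref{defg}. Then $P(R+R')=-2Mu$, so $0<|R+R'|<2u$. As $R+R'$ is even, this forces $u=2$, $R+R'=-2$ and $P=2M$. Then $\ell=2$ and $M=8$. But $a$ is even and $R+R'\equiv0$ or $\pm2a\pmod{16}$, which is a contradiction. So there is no cancellation in \eqref{defg}, and $g_{a,u}=0$ exactly when $\gamma(R,u)=0$ for all $R\equiv\pm a\pmod{2M}$.

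If $\ell=1$, one of $1\pm a$ is prime to $3$. If $\ell=2$ and $u=1$, one of $(1\pm3a)/2$ is odd. In these cases $g_{a,u}\ne0$. If $u=2$, then $\gamma(R,2)\ne0$ exactly when $4\mid R$. The classes $\pm a$ modulo $2M$ contain no such $R$ exactly when $M$ is even and $a\equiv2\pmod4$. This completes the proof of part (ii).

\medskip
{\bf 4.5.}~For part (iii), we introduce
\[
\cG(x)=\sum_{s\ge0}x^{s+1}\sD^\ell_s=\sum_{R\ge1}x^RT_R(x^2)\,\chi_{R-1},\qquad\text{so that}\qquad\varphi_n(\cG(x))=x^{n+1}A_n^{\ell\to m}(x^2,q).
\]
Let $\mathcal B$ be the $\Lambda$-span of $1$ and the $f_{a,u}$. By Lemma~\ref{funct}(ii) and \eqref{symm}, it suffices to prove that
\begin{equation}\label{claim}
\varphi\big(\cG(q^{j/2})\big)\ \text{converges and lies in}\ \mathcal B,\qquad\text{for all}\ \varphi\in\cU\ \text{and}\ j\in\bz .
\end{equation}

Every $\varphi\in\cU$ extends to formal sums $\sum_Rb_R\chi_{R-1}$ with bounded coefficients. For an admissible pair $(\delta,u)$, with $\delta$ taken modulo $2$, let
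\[
\mathbf t^\delta_u=\sum_{R\ge1,\ R\equiv\delta\ (2)}\theta_u(R)\,\chi_{R-1}.
\]
Let $\mathcal T$ be the $\Lambda$-span of $\mathcal F$ and these sums. Since $\epsilon(k\pm p)=(-1)^\ell\epsilon(k)$, we have
\[
\theta_u(R+1)+\theta_u(R-1)=(-1)^\ell\big(\theta_{u+p}(R)+\theta_{u-p}(R)\big),\qquad R\ge1 .
\]
Hence $\chi_1\mathbf t_u^\delta=(-1)^\ell(\mathbf t_{u+p}^{\delta+1}+\mathbf t_{u-p}^{\delta+1})$ if $\delta$ is odd. If $\delta$ is even, there is an additional term $-\theta_u(0)\chi_0$. In that case Lemma~\ref{cancel}(ii), with $R=0$, gives
\[
\theta_u(0)=\gamma(0,u)\,q^{(1-u^2/\ell^2)/24}\in\Lambda .
\]
So $\chi_1\mathcal T\subset\mathcal T$. Lemma~\ref{link} shows that $\Phi_a(\mathcal T)\subset\mathcal B$. Therefore $\varphi(\mathcal T)\subset\mathcal B$ for all $\varphi\in\cU$.

We show that $\cG(q^{j/2})\in\mathcal T$ for $j\ge0$. If $\ell=1$, Proposition~\ref{partial} gives this for $j=0,1$. The other cases follow by induction from Lemma~\ref{pieri}, which gives
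\[
x\,\cG(qx)=(x+x^{-1}-\chi_1)\,\cG(x)-1 .
\]
If $\ell=2$, write $\cG=\cG_0+\cG_1$ according to the parity of $s$. By Proposition~\ref{partial}, the sums $\cG_0(1)$, $\cG_1(1)$ and $\cG_0(q^{1/2})$ lie in $\mathcal T$. The other cases again follow by induction, since Lemma~\ref{pieri} gives
\begin{align*}
x\,\cG_1(q^{1/2}x)&=(x+x^{-1})\,\cG_1(x)-\chi_1\cG_0(x),\\
qx^3\,\cG_0(qx)&=(x+x^{-1})\,\cG_0(x)+q^{1/2}x^3\,\cG_0(q^{1/2}x)-\chi_1\cG_1(x)-1 .
\end{align*}
This proves \eqref{claim} for $j\ge0$.

Finally, \eqref{demchar} gives the identity of power series in $x$
\[
\varphi(\cG(x))=\sum_{s=0}^{\ell-1}x^{s+1}\varphi(\chi_s)+q^{-1/2}x^\ell\,(\varphi\circ\cM_\ell)\big(\cG(q^{1/2}x)\big).
\]
By Lemma~\ref{funct}(iii), $\varphi\circ\cM_\ell\in\cU$. So \eqref{claim} for $j+1$ implies \eqref{claim} for $j$. The proof of Theorem~\ref{main} is complete. \qed

\begin{Remark}
The same argument applies to the larger family of modules studied in \cite{CSSW}. Fix a partition $\xi$ with $k$ parts, all between $\ell$ and $m$. By \eqref{demchar}, the graded character of $V(\xi\cup\ell^{s_1}s_0)$ is $q^{c+ks/2}\cM_{\xi_1}\cdots\cM_{\xi_k}\sD^\ell_s$, where $s=\ell s_1+s_0$ and $c$ depends only on $\xi$. By Lemma~\ref{funct} and \eqref{claim},
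\[
(q)_{\lfloor n/m\rfloor}\sum_{s\ge0}q^{js/2}\,[V(\xi\cup\ell^{s_1}s_0):D(m,n)]_q\in\mathcal B\qquad\text{for all}\ n\ge0,\ j\in\bz .
\]
\end{Remark}

\end{document}
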